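\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\DCFA}{\mathsf{DCFA}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{Specializing Wide Trees One Node at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Switzer proved that a subset of an $\omega_1$-tree with no uncountable chain can be specialized by a dee-complete and ${<}\omega_1$-proper forcing. We give a short, self-contained proof, using a forcing whose conditions can be extended one node at a time. The argument includes Shelah's theorem on specializing Aronszajn trees without adding reals as a special case.
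\end{abstract}

\maketitle

\section{Introduction}

Jensen showed that $\CH$ can hold while all Aronszajn trees are special, see \cite{DJ}. Shelah \cite[Chapter V]{Shelah} later divided this result into two parts. The first says that countable support iterations of dee-complete and ${<}\omega_1$-proper forcing notions add no reals. The second provides a forcing in this class which specializes a given Aronszajn tree. That forcing was simplified by Abraham and Shelah \cite[Section 4]{AS}. Switzer, developing a sketch in \cite[Chapter VII]{Shelah}, adapted their version to certain trees with uncountable levels. He used it to show that $\DCFA$, the forcing axiom for this class, rules out Kurepa trees.

Switzer's thesis \cite{Thesis} has four largely independent chapters. Our subject is the main theorem of the last one, Theorem 4.0.1, which also appears in \cite{Wide}.

\begin{theorem}[Switzer]\label{main}
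Let $T$ be an $\omega_1$-tree and let $S\subseteq T$ have no uncountable chain. Then some dee-complete and ${<}\omega_1$-proper forcing notion makes $S$ special.
\end{theorem}

Here $T$ may have uncountable branches and $S$ need not be downward closed, so the levels of $S$ may be uncountable. The case $S=T$ is Shelah's theorem, which we do not assume.

In \cite{AS} and \cite{Thesis} a condition is an increasing map from an initial segment of the tree into $\mathbb Q$, together with a coherent system of dispersed families of finite upper bounds. Extending such a condition takes a transfinite induction with $\varepsilon$-estimates. Before a new family of bounds can be added, it must be pruned until it is dispersed, and the condition must be extended to the level where this happens. In the wide case one also replaces $S$ by its closure and keeps track of projections from $T$ to $S$.

The proof below has none of these steps. We use countable partial colorings of $S$ by natural numbers, and our side conditions need be neither coherent nor dispersed. We ask only that they survive any finite addition of \emph{sufficiently large} colors. It is then immediate that one can color another node, or add another side condition which mentions finitely many colors. A single recursion of length $\omega$ yields both dee-completeness and ${<}\omega_1$-properness. The completeness system just asks for an exchange of two quantifiers, so its parameter need not describe a continuation of the tree or of the side conditions.

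Several ingredients come from earlier work. The method of promises is Shelah's, as is the idea in Lemma \ref{dense} of making a promise out of counterexamples; that idea is also central in \cite{AS,Thesis}. Side conditions consisting of countably many large families which must stay large are familiar from the P-ideal dichotomy \cite{AT,Tod}. Lemma \ref{ultra} is the usual ultrafilter argument for the chain condition of the Baumgartner--Malitz--Reinhardt forcing \cite{BMR}, compare \cite[Lemma 16.18]{Jech}. The use of a second countable model to supply the parameter is in the spirit of Moore's complete properness \cite{Moore}.

Section 2 fixes the definitions, Section 3 contains the proof, and Section 4 has some closing remarks.

\section{Preliminaries: Completeness Systems, Towers and Trees}

\subsection{Two Strong Forms of Properness}

We write $q\leq p$ when $q$ is stronger than $p$. Given a forcing notion $\P$ and a sufficiently large $\theta$, call $N$ \emph{suitable} if $N\prec H_\theta$ is countable and $\P\in N$. A filter $G$ on $\P\cap N$ is \emph{$N$-generic} if it meets every dense subset of $\P$ lying in $N$, and $\Gen(N,\P,p)$ is the set of such filters containing $p$. A bar denotes the image under the transitive collapse of $N$, taken pointwise in the case of $G$.

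The next two definitions are Shelah's, in the form used in \cite[Section 4.1]{Thesis}.

\begin{definition}\label{dee}
The forcing $\P$ is \emph{dee-complete} if for all sufficiently large $\theta$ there is a formula $\varphi$ such that, whenever $N$ is suitable and $p\in\P\cap N$, the sets
\[
A_u=\{G\in\Gen(N,\P,p)\mid H_{\omega_1}\models\varphi(\bar N,\bar G,\bar\P,\bar p,u)\},\qquad u\in H_{\omega_1},
\]
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Any countably many of them have nonempty intersection.
\item For some $u$, every $G\in A_u$ equals $\{r\in\P\cap N\mid q\leq r\}$ for some $q\in\P$.
\end{enumerate}
\end{definition}

The map $(N,\P,p)\mapsto\{A_u\mid u\in H_{\omega_1}\}$ is called a \emph{simple completeness system}. One may also allow $\varphi$ a fixed parameter from $H_{\omega_1}$, but we will not need one.

\begin{definition}
An \emph{$\alpha$-tower} is a continuous sequence $\langle N_i\mid i<\alpha\rangle$ of suitable models with $\langle N_i\mid i\leq\beta\rangle\in N_{\beta+1}$ whenever $\beta+1<\alpha$. The forcing $\P$ is \emph{${<}\omega_1$-proper} if for every tower of countable length, each $p\in\P\cap N_0$ has an extension which is $(N_i,\P)$-generic for all $i$.
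\end{definition}

It suffices to treat towers with a last model, since the union can be appended to a tower of limit length. Call $q$ \emph{totally generic} for $N$ if, for each dense $D\in N$, it extends a member of $D\cap N$. Such a condition is $(N,\P)$-generic.

\subsection{Trees and Reservations}

An \emph{$\omega_1$-tree} is a tree $T$ of height $\omega_1$ whose levels $T_\alpha$ are countable. No normality assumption is needed. Put $T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$. A set $S\subseteq T$ is \emph{special} if some $f:S\to\omega$ is injective on chains. We call the values of $f$ \emph{colors}. From such an $f$ one gets a strictly increasing map into $\mathbb Q^+$ in the standard way, by sending $s$ to the sum of $2^{-f(t)}$ over all $t\leq_T s$ in $S$ with $f(t)\leq f(s)$.

From now on fix $T$ and $S$ as in Theorem \ref{main}, and take the underlying set of $T$ to be $\omega_1$.

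\begin{definition}
For $\alpha<\omega_1$, an \emph{$\alpha$-reservation} is a finite, possibly empty, union of sets $b\times\{n\}$, where $n<\omega$ and $b\subseteq T_{<\alpha}$ is a chain meeting every level below $\alpha$. Let $B_\alpha$ be the set of $\alpha$-reservations. Let $B^*_\alpha$ be the set of those in which each $b$ is the set of predecessors of a node of $T_\alpha$.
\end{definition}

A partial coloring which is disjoint from $b\times\{n\}$ does not use $n$ along $b$, and so reserves that color for later. We will use the following evident facts throughout.
\begin{itemize}
\item $B_\alpha$ is closed under finite unions, and $B^*_\alpha$ is countable.
\item If $x\in B_\alpha$ and $\beta<\alpha$, then $x\rest\beta:=x\cap(T_{<\beta}\times\omega)$ belongs to $B^*_\beta$.
\item If $N\prec H_\theta$ is countable, contains the tree $T$, and $\delta=N\cap\omega_1$, then $T\cap N=T_{<\delta}$ and $B^*_\beta\subseteq N$ for all $\beta<\delta$.
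\end{itemize}

\section{Specializing with Countable Colorings}

\begin{definition}
A \emph{promise} is a sequence $X=\langle x_\alpha\mid\alpha<\omega_1\rangle$ with $x_\alpha\in B_\alpha$ for all $\alpha$. A set $f\subseteq S\times\omega$ \emph{keeps} $X$ if $f\cap x_\alpha=\emptyset$ for uncountably many $\alpha$.

The forcing $\P$ consists of the pairs $p=(f_p,\Gamma_p)$ satisfying the following.
\begin{enumerate}[label=(P\arabic*)]
\item $f_p$ is a countable partial function from $S$ to $\omega$ which is injective on chains, and $\Gamma_p$ is a countable set of promises.
\item For each $s\in S\setminus\dom f_p$, infinitely many colors are not used by $f_p$ on nodes comparable with $s$.
\item There is a $k<\omega$ such that for every finite $e\subseteq(S\setminus\dom f_p)\times(\omega\setminus k)$, the set $f_p\cup e$ keeps every promise in $\Gamma_p$.
\end{enumerate}
Let $q\leq p$ if $f_q\supseteq f_p$ and $\Gamma_q\supseteq\Gamma_p$. We say that $p$ \emph{avoids} a reservation $x$ if $f_p\cap x=\emptyset$.
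\end{definition}

The pair $(\emptyset,\emptyset)$ is a condition. Taking $e=\emptyset$ in (P3) shows that $f_p$ keeps every promise in $\Gamma_p$. Formally we let each condition carry $(T,\leq_T,S)$ as a constant third coordinate, so that these objects can be read off from $\P$ and belong to every suitable model.

\begin{lemma}[Extension]\label{ext}
For each $s\in S$, the set of $p\in\P$ with $s\in\dom f_p$ is dense.
\end{lemma}

\begin{proof}
Suppose $s\notin\dom f_p$ and let $k$ witness (P3). By (P2) some color $n\geq k$ is not used on any node comparable with $s$. Then $(f_p\cup\{(s,n)\},\Gamma_p)$ is a condition: each node loses at most one color in (P2), and the same $k$ witnesses (P3).
\end{proof}

The promises are there so that we can enter a dense set while avoiding a given reservation.

\begin{lemma}\label{dense}
Let $N$ be suitable, $\delta=N\cap\omega_1$, and let $D\in N$ be dense. If $p\in\P\cap N$ avoids $x\in B_\delta$, then some $q\leq p$ in $D\cap N$ avoids $x$.
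\end{lemma}

\begin{proof}
Choose a witness $k$ to (P3) for $p$ so large that $x\subseteq T\times k$. We claim that some $\alpha<\omega_1$ has the following property:
\begin{quote}
if $y\in B_\alpha$, $y\subseteq T\times k$ and $p$ avoids $y$, then some $q\leq p$ in $D$ with $\dom f_q\subseteq T_{<\alpha}$ avoids $y$.
\end{quote}
Otherwise pick a counterexample $y_\alpha$ for each $\alpha$ and let $Y=\langle y_\alpha\mid\alpha<\omega_1\rangle$. Every $y_\alpha$ is disjoint from $f_p$ and mentions only colors below $k$, so $(f_p,\Gamma_p\cup\{Y\})$ is a condition. Extend it to some $q\in D$. Since $f_q$ is countable and keeps $Y$, there is an $\alpha$ such that $\dom f_q\subseteq T_{<\alpha}$ and $q$ avoids $y_\alpha$. This contradicts the choice of $y_\alpha$.

By elementarity some $\alpha<\delta$ has the property. Apply it to $y=x\rest\alpha$. Since $y\in N$, the resulting $q$ can be found in $N$. It avoids $x$ because $\dom f_q\subseteq T_{<\alpha}$.
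\end{proof}

Note that the chains occurring in $x$ need not have upper bounds in $T$. This will matter for dee-completeness, because the collapse of $N$ does not record which chains do.

\begin{definition}
Let $R$ be a set of reservations. A set $G$ of conditions is \emph{uniform for $R$} if
\[
(\forall r\in G)(\exists y\in R)\ r\text{ avoids }y
\quad\Longrightarrow\quad
(\exists y\in R)(\forall r\in G)\ r\text{ avoids }y.
\]
If $u$ is a family of such sets, $G$ is \emph{$u$-uniform} if it is uniform for every $R\in u$.
\end{definition}

\begin{lemma}\label{fusion}
Let $N$ be suitable, $\delta=N\cap\omega_1$, and let $u$ be any countable family of subsets of $B_\delta$. Suppose $p\in\P\cap N$ avoids $x\in B_\delta$.
\begin{enumerate}
\item Let $E_n\subseteq\P\cap N$ for $n<\omega$, with $p\in E_0$. Assume that whenever $r\in E_n$ avoids $y\in B_\delta$, some $r'\leq r$ in $E_{n+1}$ avoids $y$. Then there is a $u$-uniform filter on $\P\cap N$ which contains $p$, meets every $E_n$, and consists of conditions avoiding $x$.
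\item There is a $u$-uniform $G\in\Gen(N,\P,p)$ consisting of conditions avoiding $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List $u\cup\{\emptyset\}$ as $\{R_n\mid n<\omega\}$ and put $p_0=p$, $z_0=x$. Suppose $p_n\in E_n$ avoids $z_n\in B_\delta$. If $p_n$ avoids some $y\in R_n$, choose one and let $z_{n+1}=z_n\cup y$. If not, let $z_{n+1}=z_n$. Then choose $p_{n+1}\leq p_n$ in $E_{n+1}$ avoiding $z_{n+1}$.

Let $G$ be the filter on $\P\cap N$ generated by the $p_n$. Both $f_{p_n}$ and $z_n$ increase with $n$, so every member of $G$ avoids every $z_n$. For each $n$, either $p_n$ avoids no member of $R_n$, or all of $G$ avoids the $y$ chosen at step $n$. Thus $G$ is $u$-uniform.

(2) List the dense sets in $N$ as $\{D_n\mid n<\omega\}$. By Lemma \ref{dense}, part (1) applies to $E_0=\{p\}$ and $E_{n+1}=D_n\cap N$.
\end{proof}

We next show that a sufficiently uniform generic filter has a lower bound. The hypothesis on $S$ enters only through the following lemma.

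\begin{lemma}\label{ultra}
Let $N$ be suitable, let $\langle x_\alpha\mid\alpha<\omega_1\rangle\in N$ be a promise, and let $Z\in N$ be an uncountable subset of $\omega_1$. Then every finite $e\subseteq(S\setminus N)\times\omega$ is disjoint from $x_\alpha$ for uncountably many $\alpha\in Z$.
\end{lemma}

\begin{proof}
Make the following choices in $N$. Shrink $Z$ so that for a fixed $m$ and all $\alpha\in Z$, the nodes mentioned in $x_\alpha$ are covered by chains $b^0_\alpha,\dots,b^{m-1}_\alpha$. Take an ultrafilter $U$ on $Z$ with no countable members. For $i<m$ the set
\[
C_i=\{s\in S\mid s\in b^i_\alpha\text{ for $U$-almost all }\alpha\}
\]
is a chain in $S$, hence countable. As $C_i\in N$, it follows that $C_i\subseteq N$. So no node mentioned in $e$ lies in any $C_i$, and therefore $e\cap x_\alpha=\emptyset$ for $U$-almost all $\alpha$.
\end{proof}

\begin{lemma}\label{bound}
Let $N$ be suitable and $\delta=N\cap\omega_1$. There is a countable family $u_N$ of subsets of $B^*_\delta$ such that, for every $u_N$-uniform $N$-generic filter $G$,
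\[
q_G=\Bigl(\bigcup_{r\in G}f_r,\ \bigcup_{r\in G}\Gamma_r\Bigr)
\]
is a condition, and hence a lower bound for $G$.
\end{lemma}

\begin{proof}
Take a suitable $M$ with $N\in M$ and put $u_N=M\cap\mathcal P(B^*_\delta)$. Note that $N\cup B^*_\delta\subseteq M$. Let $G$ be as in the statement and write $q_G=(f,\Gamma)$. Since $G$ is countable and directed, (P1) holds. Also $\Gamma\subseteq N$, and by Lemma \ref{ext} and genericity, $\dom f=S\cap N=S\cap T_{<\delta}$.

For (P2), fix $s\in S\setminus N$ and let $b=\{t\in T_{<\delta}\mid t<_T s\}$. Every node of $\dom f$ comparable with $s$ lies in $b$. For each $m<\omega$ the set $R=\{b\times\{n\}\mid m\leq n<\omega\}$ belongs to $u_N$. Each $r\in G$ avoids some member of $R$, by (P2) for $r$. By uniformity, some color $n\geq m$ is not used by $f$ on $b$.

We verify (P3) with $k=0$. Fix $X=\langle x_\alpha\mid\alpha<\omega_1\rangle\in\Gamma$ and a finite $e\subseteq(S\setminus N)\times\omega$. Split $e$ into $e_0=e\cap M$ and $e_1=e\setminus M$. For $y\in B^*_\delta$ put
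\[
Z_y=\{\alpha>\delta\mid x_\alpha\rest\delta=y\text{ and }x_\alpha\cap e_0=\emptyset\},
\]
and let $R=\{y\in B^*_\delta\mid Z_y\text{ is uncountable}\}$. As $e_0$ is finite, it belongs to $M$. Hence each $Z_y$ is in $M$ and $R\in u_N$.

Consider any $r\in G$. It has an extension $r'\in G$ with $X\in\Gamma_{r'}$, so the set $Z=\{\alpha\mid r\text{ avoids }x_\alpha\}\in N$ is uncountable. By Lemma \ref{ultra} for $N$, uncountably many $\alpha\in Z$ satisfy $x_\alpha\cap e_0=\emptyset$. Since $B^*_\delta$ is countable, uncountably many of these lie in a single $Z_y$. Then $y\in R$ and $r$ avoids $y$.

By uniformity there is one $y\in R$ disjoint from $f$. As $\dom f\subseteq T_{<\delta}$, the set $f\cup e_0$ is disjoint from $x_\alpha$ for all $\alpha\in Z_y$. By Lemma \ref{ultra} for $M$, uncountably many $\alpha\in Z_y$ also satisfy $x_\alpha\cap e_1=\emptyset$. Thus $f\cup e$ keeps $X$.
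\end{proof}

Both properties claimed in Theorem \ref{main} now follow by combining Lemmas \ref{fusion} and \ref{bound}.

\begin{lemma}\label{deecomplete}
$\P$ is dee-complete.
\end{lemma}

\begin{proof}
For suitable $N$ with $\delta=N\cap\omega_1$, $p\in\P\cap N$ and $u\in H_{\omega_1}$, let
\[
A_u=\{G\in\Gen(N,\P,p)\mid G\text{ is uniform for every }R\in u\text{ with }R\subseteq B_\delta\}.
\]
The collapse of $N$ sends $T$ to $T_{<\delta}$ and fixes $f_r$ for each $r\in\P\cap N$. So $T_{<\delta}$ can be read off from $\bar\P$, and $\{f_r\mid r\in G\}$ from $\bar G$. Being a $\delta$-reservation is definable over $H_{\omega_1}$ from the tree $T_{<\delta}$. Hence the displayed requirement is expressed by a single formula $\varphi(\bar N,\bar G,\bar\P,\bar p,u)$.

Given $u_i\in H_{\omega_1}$ for $i<\omega$, let $u=\bigcup_i u_i$. Then $\bigcap_i A_{u_i}=A_u$, which is nonempty by Lemma \ref{fusion}(2). This is clause (a) of Definition \ref{dee}.

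For (b), take $u=u_N$, which is hereditarily countable. By Lemma \ref{bound} each $G\in A_u$ has the lower bound $q_G$. Conversely, suppose $q_G\leq r\in\P\cap N$. By genericity some member of $G$ either extends $r$ or is incompatible with $r$. The latter is impossible, so $r\in G$.
\end{proof}

\begin{lemma}\label{towers}
Let $\alpha<\omega_1$, let $\langle N_i\mid i\leq\alpha\rangle$ be a tower, and put $\delta_i=N_i\cap\omega_1$. Suppose $p\in\P\cap N_0$ avoids $x\in B_{\delta_\alpha}$. Then some $q\leq p$ with $\dom f_q\subseteq N_\alpha$ avoids $x$ and is totally generic for every $N_i$, $i\leq\alpha$. In particular $\P$ is ${<}\omega_1$-proper.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, take $G$ from Lemma \ref{fusion}(2) with $u=u_{N_0}$ and let $q=q_G$. For $\alpha>0$ we first observe the following.
\begin{itemize}
\item[$(*)$] If $\gamma\leq\beta<\alpha$ and $r\in\P\cap N_\gamma$ avoids $y\in B_{\delta_\alpha}$, then some $r'\leq r$ in $N_{\beta+1}$ avoids $y$ and is totally generic for every $N_i$ with $\gamma\leq i\leq\beta$.
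\end{itemize}
To see this, apply the inductive hypothesis to $\langle N_i\mid\gamma\leq i\leq\beta\rangle$, $r$ and $y\rest\delta_\beta$. These parameters lie in $N_{\beta+1}$, so a witness $r'$ can be found there. It avoids $y$ because $\dom f_{r'}\subseteq T_{<\delta_\beta}$.

If $\alpha=\beta+1$, apply $(*)$ to $p$ and $x$ with $\gamma=0$, and then apply the base case to the single model $N_\alpha$.

If $\alpha$ is a limit, choose $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$, with each $\alpha_{n+1}$ a successor. Let $E_n$ be the set of conditions in $N_{\alpha_n}$ which are totally generic for every $N_i$ with $i<\alpha_n$. By $(*)$, with $\gamma=\alpha_n$ and $\beta+1=\alpha_{n+1}$, these sets satisfy the hypothesis of Lemma \ref{fusion}(1) for $N_\alpha$. Let $G$ be the filter it provides for $p$, $x$ and $u=u_{N_\alpha}$. Every dense $D\in N_\alpha$ lies in some $N_i$ with $i<\alpha$, and if $\alpha_n>i$ then any member of $G\cap E_n$ extends a member of $D\cap N_i$. So $G$ is $N_\alpha$-generic. By Lemma \ref{bound}, $q=q_G$ is as required.
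\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{deecomplete} and \ref{towers}, $\P$ is dee-complete and ${<}\omega_1$-proper. If $G\subseteq\P$ is generic over $V$, then $\bigcup_{p\in G}f_p$ is injective on chains, and by Lemma \ref{ext} its domain is $S$.
\end{proof}

Only the at most $\aleph_1$ dense sets of Lemma \ref{ext} were used in the last step, so we also recover the following.

\begin{corollary}[Switzer]
Under $\DCFA$, any subset of an $\omega_1$-tree with no uncountable chain is special.
\end{corollary}

\section{Concluding Remarks and a Question}

The argument in \cite[Section 4.3]{Thesis} that $\DCFA$ rules out Kurepa trees uses the specializing forcing only through the statement of Theorem \ref{main}, so $\P$ can be substituted there. Like the earlier forcing, $\P$ has the $\aleph_2$-c.c.\ under $\CH$. Indeed there are then only $\aleph_1$ countable partial colorings, and two conditions $(f,\Gamma)$ and $(f,\Gamma')$ have the common extension $(f,\Gamma\cup\Gamma')$.

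Coherent systems of promises, with their accompanying extension lemmas, are still used to build models of $\CH$, for instance in the work of Krueger and Martinez Mendoza on Countryman lines \cite{KM}. Clause (P3) relies on the fact that different colors do not interact, and this has no evident counterpart when the generic object is a map between two trees.

\begin{question}
Can the forcing notions of \cite{KM} be replaced by ones whose conditions are extended one node at a time?
\end{question}

\end{document}
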